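\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathsf{tr}}
\newcommand{\sub}{\mathsf{sc}}
\newcommand{\fan}{\mathsf{fan}}
\newcommand{\DC}{\mathrm{DC}}

\begin{document}

\title[Closed chains with the fewest triangulations]
{The double circle has the fewest triangulations\\ among all closed chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed chain is a planar point set in general position that has a spanning
polygon common to all its triangulations. We determine, for all $n$ and $k$,
the minimum number of triangulations of a closed chain with $n$ points of which
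$k$ are extreme, and we find its asymptotic behaviour. For every $n\ge6$, the
minimum over $k$ is attained by the double circle and by no other closed chain.
This proves the conjecture of Aichholzer, Hurtado and Noy, in its exact form,
for a class that contains the generalized double circles and all chains in the
sense of Rutschmann and Wettstein. For arbitrary point sets the conjecture
remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n\ge3$ points in the plane, no three of them collinear.
An \emph{edge} is a segment joining two points of $P$, a \emph{triangulation} is
a maximal set of pairwise non-crossing edges, and $\tr(P)$ is the number of
triangulations. An edge is \emph{unavoidable} if it occurs in every
triangulation or, equivalently, if no edge crosses it. We call $P$ a
\emph{closed chain} if it is the vertex set of a polygon $\Gamma$ all of whose
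sides are unavoidable. Such a polygon is simple. If there are several, we fix
one.

The $k$ extreme points of $P$ are its \emph{corners}, and the others are its
\emph{interior points}. The corners occur on $\Gamma$ in the same cyclic order
as on the convex hull. They cut $\Gamma$ into $k$ paths, called \emph{strings},
any two of which share at most one point. If the $j$th string has $m_j$ interior
points, then $P$ has \emph{type} $(m_1,\dots,m_k)$; thus $n=k+m_1+\dots+m_k$.
A string $s_0,s_1,\dots,s_{m+1}$ with $m\ge1$ bounds, together with the hull
edge $s_0s_{m+1}$, a polygon that we call its \emph{pocket}. No edge crosses
$\Gamma$, so an edge that is not a side of $\Gamma$ runs either inside $\Gamma$
or in a pocket. We call it \emph{inner} or \emph{outer} accordingly; the hull
edge of a pocket counts as outer. Both ends of an outer edge lie on one string.

A string is a \emph{fan} if, for one of its two orientations, its outer edges
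are precisely $s_0s_2,s_0s_3,\dots,s_0s_{m+1}$; see Figure~\ref{fig:fan}. Every
string with $m\le1$ is a fan. For $n\ge6$, a \emph{double circle} $\DC_n$ is a
closed chain whose strings are fans and whose type is $(1,\dots,1)$ if $n$ is
even, and $(2,1,\dots,1)$, up to order, if $n$ is odd.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\coordinate (a0) at (0,0); \coordinate (a1) at (1.2,0.9);
\coordinate (a2) at (2.5,1.2); \coordinate (a3) at (3.8,0.9);
\coordinate (a4) at (5,0);
\draw[thick] (a0)--(a1)--(a2)--(a3)--(a4);
\draw[dashed] (a0)--(a2) (a0)--(a3) (a0)--(a4) (a1)--(a3) (a1)--(a4) (a2)--(a4);
\foreach \i in {0,...,4} {\fill (a\i) circle (2pt) node[above=2pt] {$s_{\i}$};}
\node at (2.5,-0.5) {(a)};
\end{scope}
\begin{scope}[xshift=6.8cm]
\coordinate (b0) at (0,0); \coordinate (b1) at (1,1.6);
\coordinate (b2) at (2.2,0.85); \coordinate (b3) at (3.6,0.3);
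\coordinate (b4) at (5.2,0);
\draw[thick] (b0)--(b1)--(b2)--(b3)--(b4);
\draw[dashed] (b0)--(b2) (b0)--(b3) (b0)--(b4);
\foreach \i in {0,...,4} {\fill (b\i) circle (2pt) node[above=2pt] {$s_{\i}$};}
\node at (2.6,-0.5) {(b)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Two strings with their outer edges (dashed): (a) a string with a convex
pocket; (b) a fan. The inside of $\Gamma$ lies above.}
\label{fig:fan}
\end{figure}

Aichholzer, Hurtado and Noy \cite{ahn} conjectured that the double circle, with
its $\Theta(12^{n/2}n^{-3/2})$ triangulations, has fewer triangulations than any
other set of the same size. The conjecture has been verified for $n\le15$, and
the best published general lower bound is $\Omega(2.631^n)$ \cite{aich16}. The
analogous problem in which interior points may be left unused was solved by
Kupavskii, Volostnov and Yarovikov \cite{kvy}.

Closed chains are the usual source of point sets with very few or very many
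triangulations. Their enumeration goes back to Hurtado and Noy \cite{hn} and to
Bacher and Mouton \cite{bm}. Asinowski, Krattenthaler and Mansour \cite{akm}
asked whether the double circle can be beaten by changing the number of points
between consecutive corners. They showed that, asymptotically, this does not
happen in two families: closed chains with convex pockets of equal size, and
closed chains with all $m_j\le1$. Rutschmann and Wettstein \cite{rw} developed a
general theory of \emph{chains}. Up to order type, these are the closed chains
in which $\Gamma$ contains a hull edge \cite[Theorem~2]{rw}. There are
exponentially many of them, including the double chain, the double zig-zag chain
and the Koch chain; see \cite{bfgk} for further developments. To our knowledge,
it was not known whether some chains have exponentially fewer triangulations
than the double circle.

In this paper we solve the minimization problem for closed chains. We show that
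fans are optimal for every type, that the interior points should be distributed
as evenly as possible when $k$ is prescribed, and that the double circle is the
unique optimum when $k$ is free. In particular, if $n\ge6$ is even, then every
closed chain with $n$ points satisfies
\[
\tr(P)\ \ge\ \sum_{\ell=0}^{n/2}(-1)^\ell\binom{n/2}{\ell}C_{n-\ell-2},
\qquad C_j=\frac1{j+1}\binom{2j}{j},
\]
with equality only for the double circle. We do not prove the conjecture for
sets that are not closed chains.

Let $\mu(n,k)$ be the minimum number of triangulations of a closed chain with
$n$ points and $k$ corners. Some values are listed in Table~\ref{tab:values}.

\begin{table}
\begin{center}
\begin{tabular}{|r||c|c|c|c|c|c|}
\hline
 & $k=3$ & $4$ & $5$ & $6$ & $7$ & $8$\\ \hline\hline
$n=6$ & $\mathbf{4}$ & $6$ & $9$ & $14$ & & \\ \hline
$7$ & $\mathbf{11}$ & $13$ & $19$ & $28$ & $42$ & \\ \hline
$8$ & $32$ & $\mathbf{30}$ & $43$ & $62$ & $90$ & $132$\\ \hline
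$9$ & $96$ & $\mathbf{89}$ & $102$ & $145$ & $207$ & $297$\\ \hline
$10$ & $308$ & $272$ & $\mathbf{250}$ & $352$ & $497$ & $704$\\ \hline
$11$ & $1009$ & $849$ & $\mathbf{776}$ & $878$ & $1230$ & $1727$\\ \hline
$12$ & $3355$ & $2694$ & $2453$ & $\mathbf{2236}$ & $3114$ & $4344$\\ \hline
\end{tabular}
\end{center}
\caption{The numbers $\mu(n,k)$. Double circles are shown in bold.}
\label{tab:values}
\end{table}

In Section~\ref{sec:formula} we express $\tr(P)$ through one polynomial per
string, and we compute this expression for fans. Section~\ref{sec:fans} contains
the central step, the optimality of fans (Theorem~\ref{thm:fans}). In
Section~\ref{sec:min} we compare different types, which yields $\mu(n,k)$ and
the minimality of the double circle (Theorems~\ref{thm:balanced}
and~\ref{thm:dc}). Section~\ref{sec:asy} is devoted to asymptotics; it turns out
that $\mu(n,k)=4^{n-o(n)}$ whenever $k=o(n)$. In Section~\ref{sec:conj} we
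return to the general conjecture.

\section{A formula for closed chains}\label{sec:formula}

For $k\ge3$ and $r_1,\dots,r_k\ge1$, let $\sub(r_1,\dots,r_k)$ be the number of
triangulations, using all points, of a convex $k$-gon whose $j$th side is
subdivided into $r_j$ segments. We first recall the formula for this number from
\cite{hn} and \cite[Section~2]{akm}.

Moving the subdividing points slightly outwards, we see that we are counting
triangulations of a convex $(r_1+\dots+r_k)$-gon in which no diagonal has both
ends on one of the $k$ original sides. It is enough to exclude those of these
diagonals that skip a single point. Along a side with $r$ segments, $\ell$
non-crossing diagonals of this kind can be chosen in $\binom{r-\ell}{\ell}$
ways, and each of them cuts off one vertex. Put
\[
p_r=p_r(x)=\sum_{\ell=0}^{\lfloor r/2\rfloor}(-1)^\ell\binom{r-\ell}{\ell}x^{r-\ell},
\]
and let $\Lambda$ be the linear functional defined by $\Lambda(x^N)=C_{N-2}$ for
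$N\ge2$. Inclusion-exclusion gives
\begin{equation}\label{eq:sc}
\sub(r_1,\dots,r_k)=\Lambda(p_{r_1}\cdots p_{r_k}).
\end{equation}
With $p_{-1}=0$ and $p_0=1$, we have
\begin{equation}\label{eq:rec}
p_{r+1}=x(p_r-p_{r-1})\qquad(r\ge0).
\end{equation}
In particular $p_1=x$. We shall also need the differences
\[
q_0=p_1,\qquad q_i=p_{i+1}-p_i\quad(i\ge1).
\]

\begin{observation}\label{obs:q}
Let $i\ge1$ and $k\ge3$. Then $\Lambda(q_i\,p_{r_2}\cdots p_{r_k})$ is the
number of triangulations counted by $\sub(i+1,r_2,\dots,r_k)$ in which a
prescribed subdividing point $z$ of the first side is incident to at least two
diagonals.
\end{observation}

Indeed, $z$ is incident to at least one diagonal. If there is exactly one, then
erasing it together with $z$ gives a triangulation counted by
$\sub(i,r_2,\dots,r_k)$, and this is a bijection.

If $r_2+\dots+r_k\ge3$, then at least two points lie off the first side. We can
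join $z$ to two of them and complete to a triangulation, so the number in
Observation~\ref{obs:q} is not zero. Call a polynomial \emph{positive} if it is
a non-zero linear combination of $p_1,p_2,\dots$ with non-negative coefficients.
By linearity we obtain the following.

\begin{observation}\label{obs:pos}
\leavevmode
\begin{enumerate}
\item If $E$ is a product of at least three positive polynomials, then
$\Lambda(E)>0$.
\item If $E$ is a product of at least two positive polynomials, then
$\Lambda(q_iE)\ge0$ for all $i\ge0$. The inequality is strict if $\deg E\ge3$.
\end{enumerate}
\end{observation}

Now let $\sigma=(s_0,\dots,s_{m+1})$ be a string of a closed chain. Let
$t_r(\sigma)$ be the number of ways to make the following three choices:
\begin{itemize}
\item a triangulation of the pocket (one choice if $m=0$);
\item a path with $r$ steps from $s_0$ to $s_{m+1}$, with increasing indices,
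each step being a side of $\Gamma$ or an inner edge;
\item a triangulation of each polygon $s_as_{a+1}\dots s_b$ that is cut off by
an inner edge $s_as_b$ of this path.
\end{itemize}
The polynomial $\Pi_\sigma=\sum_{r=1}^{m+1}t_r(\sigma)\,p_r$ is positive. Two
diagonals of a simple polygon cross if and only if their ends alternate along
the boundary. Hence $\Pi_\sigma$ depends only on which edges between points of
$\sigma$ are outer. The next formula is essentially the one of \cite{bm}; see
also \cite{rw}.

\begin{proposition}\label{prop:formula}
If $P$ is a closed chain with strings $\sigma_1,\dots,\sigma_k$, then
\[
\tr(P)=\Lambda(\Pi_{\sigma_1}\cdots\Pi_{\sigma_k}).
\]
\end{proposition}

\begin{proof}
A triangulation of $P$ consists of independent triangulations of the pockets and
of the inside of $\Gamma$. In the latter, remove all triangles whose three
vertices lie on one string. This determines the three choices above for every
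string. What remains is a polygon bounded by $k$ paths, with $r_1,\dots,r_k$
steps, say. It is triangulated by diagonals whose ends lie on no common string.
All edges of this kind are inner, so there are exactly $\sub(r_1,\dots,r_k)$
possibilities. Now apply \eqref{eq:sc}.
\end{proof}

To treat fans, we define
\begin{equation}\label{eq:F}
F_m=x^{m+1}-\sum_{\ell=0}^{m-1}C_\ell\,x^{m-\ell},
\qquad
\fan(m_1,\dots,m_k)=\Lambda(F_{m_1}\cdots F_{m_k}).
\end{equation}
Thus $F_0=p_1$, $F_1=p_2$, $F_2=p_3+p_2$, and
\begin{equation}\label{eq:Frec}
xF_m=F_{m+1}+C_m\,x .
\end{equation}

\begin{proposition}\label{prop:fan}
For every type $(m_1,\dots,m_k)$ with $k\ge3$, there is a closed chain of this
type whose strings are all fans. Every such closed chain has
$\fan(m_1,\dots,m_k)$ triangulations.
\end{proposition}

\begin{proof}
Start with a convex $k$-gon. For each side, choose coordinates in which it runs
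from $s_0=(0,0)$ to $s_{m+1}=(1,0)$ and the polygon lies above it. Put
$s_l=(\xi_l,\varepsilon(1-\xi_l)^2)$, where $0<\xi_1<\dots<\xi_m<1$. The edges
$s_0s_l$ with $l\ge2$ pass below the path $s_0s_1\dots s_{m+1}$. By convexity of
the parabola, all other edges between non-consecutive points of the path pass
above it. For small $\varepsilon>0$, the path is so flat that no edge with an
end outside it crosses it. A small perturbation ensures general position.

The pocket of a fan has exactly one triangulation. We therefore have to count
the triangulations of a convex $n$-gon which, in each string, avoid the
diagonals $s_0s_2,\dots,s_0s_{m+1}$. Suppose that one of these is used, and that
$s_0s_{\ell+2}$ is the first one, where $0\le\ell\le m-1$. Then the triangle
$s_0s_1s_{\ell+2}$ is present, and the polygon $s_1\dots s_{\ell+2}$ is
triangulated in one of $C_\ell$ ways. Cutting off both leaves a string with
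$m-\ell$ segments, subject to no condition. Inclusion-exclusion over the set of
strings in which an excluded diagonal is used gives \eqref{eq:F}.
\end{proof}

For $0\le i\le m$, let
\[
\beta_{m,i}=\frac{i+1}{m+1}\binom{2m-i}{m},
\]
and put $\beta_{m,i}=0$ for all other $i$. This ballot number counts the paths
with steps $\pm1$ that start at height $0$, never go below $0$, have $m$
up-steps, and end at height $i$. Cutting a path before its last up-step, we get
\begin{equation}\label{eq:ballot}
\beta_{m+1,l}=\sum_{i\ge l-1}\beta_{m,i}\qquad(l\ge0).
\end{equation}
Consequently, $\beta_{m,i}$ is non-increasing in $i\ge0$. Moreover,
$\beta_{m,0}=\beta_{m,1}=C_m$ for $m\ge1$, and $\beta_{m,2}=C_m-C_{m-1}$ for
$m\ge2$.

\begin{lemma}\label{lem:ballot}
For all $m\ge0$, we have
\begin{equation}\label{eq:Fq}
F_m=\sum_{i=0}^m\beta_{m,i}\,q_i
=\sum_{i=0}^m(\beta_{m,i}-\beta_{m,i+1})\,p_{i+1}.
\end{equation}
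In particular, $F_m$ is positive, and for $m\ge1$ its expansion does not contain
$p_1$.
\end{lemma}

\begin{proof}
The two sums are equal by the definition of $q_i$, and the case $m=0$ is clear.
By \eqref{eq:rec}, we have $xq_i=p_{i+2}=q_0+\dots+q_{i+1}$ for $i\ge1$, while
$xq_0=q_0+q_1+x$. If \eqref{eq:Fq} holds for $m$, then \eqref{eq:ballot} gives
$xF_m=\sum_l\beta_{m+1,l}\,q_l+C_mx$. Comparison with \eqref{eq:Frec} completes
the induction.
\end{proof}

\section{Fans are optimal}\label{sec:fans}

We compare an arbitrary string with a fan by sorting triangulations according to
their vertices of degree three. Inserting a point as a vertex of degree three is
the basic operation behind the \emph{upper} bounds of Santos and Seidel
\cite{ss} and of Sharir and Welzl \cite{sw}. Here it gives a lower bound,
because two consecutive interior points of a string never both have degree
three. The resulting recursion \eqref{eq:shearer} is the one known from
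Shearer's work on the local lemma \cite{sh} and from Viennot's heaps of pieces
\cite{v}, in the case of a path.

We need two geometric facts. The first makes induction possible.

\begin{lemma}\label{lem:delete}
Let $s$ be an interior point of a closed chain $P$, with neighbours $a$ and $b$
on $\Gamma$. Then $P\setminus\{s\}$ is a closed chain, with the polygon obtained
from $\Gamma$ by replacing $as$ and $sb$ by $ab$. The corners, the other strings
and their pockets are unchanged.
\end{lemma}

\begin{proof}
The part of $\Gamma$ that leads from $b$ to $a$ and avoids $s$ crosses no edge.
It therefore meets the boundary of the triangle $asb$ only in $a$ and $b$, and
its other vertices are either all inside or all outside this triangle. In the
first case $s$ would be a corner. Hence the triangle is empty. An edge of
$P\setminus\{s\}$ that crosses $ab$ would have to leave the triangle through
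$as$ or $sb$, which is impossible. So $ab$ is unavoidable in $P\setminus\{s\}$.
The remaining assertions are clear.
\end{proof}

The second fact says that a pocket can always be triangulated so that only one
interior point is left without an outer edge.

\begin{lemma}\label{lem:ear}
Let $s_0,\dots,s_{m+1}$ be a string with $m\ge1$. There are an index $c$ with
$1\le c\le m$ and a triangulation of the pocket in which each of
$s_1,\dots,s_m$, except $s_c$, is incident to an outer edge.
\end{lemma}

\begin{proof}
The convex hull of the string has at least three vertices. Let $s_c$ be one of
them with $1\le c\le m$. The pocket has an angle less than $\pi$ at $s_c$, so
the inner angle of $\Gamma$ at $s_c$ is greater than $\pi$.

Let $a<c<b$. If $s_as_b$ were inner, it would cut off from $\Gamma$ the polygon
$s_as_{a+1}\dots s_b$, with a reflex angle at $s_c$. This is impossible, since
$s_c$ is an extreme point of the string. Hence all these edges are outer. In
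particular, this holds for the $m$ edges
\[
s_as_{c+1}\quad(0\le a\le c-1),\qquad s_0s_b\quad(c+2\le b\le m+1).
\]
One of them is the hull edge, and no two of them have alternating ends. They
form the required triangulation.
\end{proof}

\begin{proposition}\label{prop:one}
Let $P$ be a closed chain of type $(m,m_2,\dots,m_k)$, and let $\sigma$ be its
first string. If $E=p_{r_2}\cdots p_{r_k}$ with $1\le r_j\le m_j+1$ for all $j$,
then
\[
\Lambda(\Pi_\sigma E)\ \ge\ \Lambda(F_mE).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:delete}, we may delete interior points of the other strings
without changing $\Pi_\sigma$. So we assume that $r_j=m_j+1$ for all $j\ge2$.
Fix a triangulation of every pocket other than that of $\sigma$. Call a
triangulation of $P$ \emph{admissible} if it contains these fixed triangulations
and has no inner edge with both ends on a string other than $\sigma$. By the
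proof of Proposition~\ref{prop:formula}, there are $\Lambda(\Pi_\sigma E)$
admissible triangulations. We use the same notion, with the same $E$ and the
same fixed triangulations, for the closed chains that arise by deleting interior
points of $\sigma$.

Write $\sigma=(s_0,\dots,s_{m+1})$. For $0\le t\le m$, let $N_t(P)$ be the number
of admissible triangulations in which each of $s_1,\dots,s_t$ has degree at
least $4$. We have to bound $N_0(P)$ from below.

\smallskip
\emph{Step 1: the case $t=m$.} We claim that
\begin{equation}\label{eq:base}
N_m(P)\ \ge\ \Lambda(q_mE).
\end{equation}
For $m=0$, both sides equal $\sub(1,r_2,\dots,r_k)$. Let $m\ge1$. Triangulate
the pocket of $\sigma$ as in Lemma~\ref{lem:ear}. Triangulate the inside of
$\Gamma$ in such a way that no inner edge has both ends on one string and $s_c$
is incident to at least two inner edges. By Observation~\ref{obs:q}, this can be
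done in $\Lambda(q_mE)$ ways.

Every interior point $s_l$ of $\sigma$ is then incident to two sides of $\Gamma$
and to at least one inner edge, since otherwise the inner edge $s_{l-1}s_{l+1}$
would be present. For $l\ne c$ it is also incident to an outer edge, and $s_c$
has a second inner edge. So all these points have degree at least $4$, which
proves \eqref{eq:base}.

\smallskip
\emph{Step 2: the recursion.} Let $0\le t<m$ and $P'=P\setminus\{s_{t+1}\}$. We
claim that
\begin{equation}\label{eq:shearer}
N_t(P)\ \ge\ N_{t+1}(P)+N_{\max(t-1,0)}(P').
\end{equation}
The first term counts those triangulations counted by $N_t(P)$ in which
$s_{t+1}$ has degree at least $4$. Now let $T'$ be one of the triangulations
counted by the second term. The point $s_{t+1}$ lies inside one of its
triangles, and we join it to the three vertices of that triangle. This gives a
triangulation $T$ of $P$ in which $s_{t+1}$ has degree $3$, and the map
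$T'\mapsto T$ is injective.

The triangulation $T$ is admissible, because the other strings and pockets are
the same in $P$ and $P'$, and each new edge has the end $s_{t+1}$, which lies on
no other string. No degree has decreased, so $s_1,\dots,s_{t-1}$ still have
degree at least $4$. Finally, let $t\ge1$. Being an interior point, $s_t$ has
degree at least $3$ in $T'$. The edge $s_ts_{t+1}$ is unavoidable in $P$, so it
is one of the three new edges. Hence $s_t$ has degree at least $4$ in $T$. This
proves \eqref{eq:shearer}.

\smallskip
\emph{Step 3: solving the recursion.} Let $w(H,d;i)$ be the number of paths with
steps $\pm1$ that start at height $H$, never go below $0$, and stop immediately
after their $d$th up-step, at height $i+1$. For $d=0$ the path is empty. Put
\[
g(H,d)=\sum_{i\ge0}w(H,d;i)\,\Lambda(q_iE).
\]
Considering the first step of a path, we find, for $H,d\ge1$,
\begin{gather*}
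g(H,0)=\Lambda(q_{H-1}E),\qquad g(0,d)=g(1,d-1),\\
g(H,d)=g(H+1,d-1)+g(H-1,d).
\end{gather*}
We show that $N_t(P)\ge g(t+1,m-t)$, by induction on $m$ and, for fixed $m$, by
downward induction on $t$. For $t=m$ this is \eqref{eq:base}. For $t<m$, the two
terms on the right-hand side of \eqref{eq:shearer} are at least $g(t+2,m-t-1)$
and $g(t,m-t)$, respectively; if $t=0$, we use $g(1,m-1)=g(0,m)$ here. The sum
of these two numbers is $g(t+1,m-t)$.

Moving the last up-step of a path to the front shows that
$w(1,m;i)=\beta_{m,i}$. By Lemma~\ref{lem:ballot}, we conclude that
\[
\Lambda(\Pi_\sigma E)=N_0(P)\ge g(1,m)=\Lambda(F_mE).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fans}
Every closed chain $P$ of type $(m_1,\dots,m_k)$ satisfies
\[
\tr(P)\ \ge\ \fan(m_1,\dots,m_k).
\]
The bound is attained for every type.
\end{theorem}

\begin{proof}
Both $\Pi_{\sigma_j}$ and $F_{m_j}$ are non-negative combinations of
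$p_1,\dots,p_{m_j+1}$. By linearity and Proposition~\ref{prop:one}, which
applies to any of the strings, we may replace the factors $\Pi_{\sigma_j}$ in
Proposition~\ref{prop:formula} by $F_{m_j}$, one at a time, without increasing
the value. The bound is attained by Proposition~\ref{prop:fan}.
\end{proof}

\section{The minimum number of triangulations}\label{sec:min}

It remains to compare the numbers $\fan(m_1,\dots,m_k)$, which are symmetric in
their arguments. A type is \emph{balanced} if its entries differ by at most $1$.
Up to order, there is exactly one balanced type for given $n$ and $k$.

\begin{theorem}\label{thm:balanced}
For $n\ge k\ge3$, we have $\mu(n,k)=\fan(m_1,\dots,m_k)$, where
$(m_1,\dots,m_k)$ is the balanced type with $k+m_1+\dots+m_k=n$. If $n\ge6$,
then every closed chain that attains $\mu(n,k)$ has balanced type.
\end{theorem}

\begin{proof}
Consider a type $(a,b,m_3,\dots,m_k)$ with $b\ge a+2$, and put
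$E=F_{m_3}\cdots F_{m_k}$. From \eqref{eq:Frec} we get
\[
F_aF_b-F_{a+1}F_{b-1}=x\,(C_aF_{b-1}-C_{b-1}F_a).
\]
For fixed $i$, the quotient $\beta_{m,i}/C_m$ is non-decreasing in $m$. Indeed,
it vanishes for $m<i$, and for $m\ge i$ it equals
\[
(i+1)\prod_{l=0}^{i-1}\frac{m-l}{2m-l}.
\]
By \eqref{eq:Fq}, the polynomial $C_aF_{b-1}-C_{b-1}F_a$ is therefore a
non-negative combination of the $q_i$, in which $q_{b-1}$ has coefficient $C_a$.
Observation~\ref{obs:pos}(2), applied to $xE$, gives
\[
\fan(a,b,m_3,\dots,m_k)\ \ge\ \fan(a+1,b-1,m_3,\dots,m_k),
\]
with strict inequality unless $k=3$ and $m_3=0$. Repeating this move leads to
the balanced type. Together with Theorem~\ref{thm:fans}, this proves the first
assertion.

For the second, we must show that an unbalanced type with $n\ge6$ is strictly
worse than the balanced one. This is now clear unless the type is $(0,a,b)$,
where $a\le b$ and $a+b\ge3$. If $a\ge1$, then the move applied to the entries
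$0$ and $b$ is strict. If $a=0$, then one move leads to $(0,1,b-1)$, and we are
in the previous case.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:dc}
Let $P$ be a closed chain with $n\ge6$ points. Then
\[
\tr(P)\ \ge\ \tr(\DC_n),
\]
with equality if and only if $P$ is a double circle.
\end{theorem}

\begin{proof}
Choose $(m_1,\dots,m_k)$ so as to minimize $\fan$ among all types with $n$
points and any number $k\ge3$ of corners. By Theorem~\ref{thm:balanced}, this
type is balanced. We exclude three possibilities, each time by passing to a
better type with the same $n$. Throughout, $E=F_{m_3}\cdots F_{m_k}$ is a product
of $k-2\ge1$ positive polynomials.

\smallskip
(1) \emph{No entry is $0$.} Suppose that $m_1=0$. Then all entries are at most
$1$, and $n\ge6$ forces $k\ge4$. By \eqref{eq:Frec} and
Observation~\ref{obs:pos}(1),
\[
\fan(0,m_2,m_3,\dots,m_k)-\fan(m_2+1,m_3,\dots,m_k)=C_{m_2}\,\Lambda(xE)>0.
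\]

\smallskip
(2) \emph{No entry is greater than $2$.} Suppose that $m_1=m\ge3$. We replace
this entry by the two entries $1$ and $m-2$. Since $F_1=x(x-1)$, two
applications of \eqref{eq:Frec}, followed by \eqref{eq:Fq}, give
\begin{align*}
F_m-F_1F_{m-2}&=F_{m-1}-C_{m-2}\,p_2-C_{m-1}\,p_1\\
&=-C_{m-2}\,q_0+(C_{m-1}-C_{m-2})(q_1+q_2)+\sum_{i\ge3}\beta_{m-1,i}\,q_i.
\end{align*}
We have $C_{m-1}\ge2C_{m-2}$ and $q_1+q_2-q_0=p_3-2p_1$. Hence the right-hand
side is the sum of $C_{m-2}(p_3-2p_1)$ and a non-negative combination of the
$q_i$. By Observation~\ref{obs:pos}(2), it suffices to show that
\[
\Lambda\big((p_3-2p_1)F_{m_2}E\big)>0 .
\]
By (1) and Lemma~\ref{lem:ballot}, $F_{m_2}$ is a non-zero non-negative
combination of polynomials $p_r$ with $r\ge2$. For these, \eqref{eq:rec} gives
\[
p_{r+2}=(x^2-x)p_r-x^2p_{r-1},\qquad
xp_{r-2}+x^2p_{r-3}=x^2p_{r-1}-(x+1)p_r .
\]
We add these identities, subtract $p_r$, and multiply by $x$. Since
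$p_3-2p_1=x(x^2-2x-2)$, the result is
\[
(p_3-2p_1)\,p_r=x(q_{r+1}+q_r)+x^2p_{r-2}+x^3p_{r-3}.
\]
Now multiply by $E$ and apply $\Lambda$. By Observation~\ref{obs:pos}, each term
on the right-hand side contributes a non-negative number, and
$\Lambda(x^2p_{r-2}E)>0$. So the new type is strictly better.

\smallskip
(3) \emph{At most one entry is $2$.} Suppose that $m_1=m_2=2$. We replace these
two entries by $1,1,1$. A direct computation gives
\[
F_2^2-F_1^3=x^5-4x^4+3x^3+x^2=xq_3+x^2,
\]
and $\Lambda(xq_3E)+\Lambda(x^2E)>0$ by Observation~\ref{obs:pos}.

\smallskip
So the optimal type is $(1,\dots,1)$ or $(2,1,\dots,1)$, according to the parity
of $n$. By Theorem~\ref{thm:fans}, we have $\tr(P)\ge\tr(\DC_n)$, and equality
requires $P$ to have this type.

Strings with one interior point are fans. In a string $\sigma$ with two interior
points, at least one of $s_0s_2$ and $s_1s_3$ is outer, since the pocket has a
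triangulation. If $\sigma$ is not a fan, then both are outer, and
$\Pi_\sigma=2p_3=F_2+q_2$. In that case $\tr(P)$ exceeds $\tr(\DC_n)$ by
$\Lambda(q_2\,p_2^{k-1})>0$.
\end{proof}

\section{Asymptotics}\label{sec:asy}

We consider two regimes for $\mu(n,k)$: a fixed number of corners, and a number
of corners proportional to $n$.

\begin{theorem}\label{thm:fixed}
For fixed $k\ge3$, we have
\[
\mu(n,k)=2^{-k}\,C_{n-2}\,\big(1+o(1)\big),\qquad\text{as }n\to\infty .
\]
\end{theorem}

\begin{proof}
Put $a_0=1$ and $a_l=-C_{l-1}4^{-l}$ for $l\ge1$. Then $a_l=O(l^{-3/2})$ and
$\sum_{l\ge0}a_l=\frac12$. For the balanced type, \eqref{eq:F} reads
\[
\frac{\mu(n,k)}{C_{n-2}}
=\sum_{l_1=0}^{m_1}\cdots\sum_{l_k=0}^{m_k}
a_{l_1}\cdots a_{l_k}\,\frac{4^LC_{n-2-L}}{C_{n-2}},
\qquad L=l_1+\dots+l_k.
\]
For $L\le(1-\frac1{2k})n$, the last factor is uniformly bounded, and it tends to
$1$ for fixed $L$. By dominated convergence, these terms contribute
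$2^{-k}+o(1)$.

For larger $L$, we have $l_j\ge n/(2k)$ for all $j$, because all $m_j\le n/k$.
So $a_{l_1}\cdots a_{l_k}=O(n^{-3k/2})$. There are $O(n^{k-1})$ terms for each
value of $L$, and the sum of the last factor over all $L$ is $O(n^{3/2})$. These
terms therefore contribute $O(n^{(1-k)/2})=o(1)$.
\end{proof}

For the second regime, note that \eqref{eq:Frec} and induction give
\[
\gamma_m:=F_m(4)=2\cdot4^m+2\binom{2m}{m}.
\]
The first values are $4,12,44,168,652$.

\begin{theorem}\label{thm:linear}
Let $k\to\infty$, with $n/k$ bounded, and let $(m_1,\dots,m_k)$ be the balanced
type. Then
\[
\mu(n,k)=\frac{\gamma_{m_1}\cdots\gamma_{m_k}}{128\sqrt\pi\,K^{3/2}}\,\big(1+o(1)\big),
\qquad\text{where }K=\sum_{j=1}^k\frac{F_{m_j}'(4)}{F_{m_j}(4)} .
\]
\end{theorem}

\begin{proof}
The standard representation
$C_j=\frac1{2\pi}\int_0^4x^j\sqrt{(4-x)/x}\,dx$ gives
\[
\mu(n,k)=\frac1{2\pi}\int_0^4F_{m_1}(x)\cdots F_{m_k}(x)\,x^{-5/2}\sqrt{4-x}\,dx .
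\]
By \eqref{eq:rec}, we have $p_r(x)=x^{r/2}U_r(\sqrt x/2)$, where $U_r$ is the
Chebyshev polynomial of the second kind. Since $|U_r|\le U_r(1)$ on $[0,1]$, and
since $F_m$ is positive, it follows that
\[
|F_m(x)|\le\sqrt{x/4}\;F_m(4)\qquad(0\le x\le4).
\]
In particular $F_m'(4)>0$. As the $m_j$ are bounded, we have $K=\Theta(k)$.

We substitute $x=4-y/K$. The product of the quotients $F_{m_j}(x)/F_{m_j}(4)$
tends to $e^{-y}$. After multiplication by $x^{-5/2}$, it is bounded in absolute
value by $\frac1{32}(x/4)^{(k-5)/2}\le e^{-\delta y}$, for some $\delta>0$ and
all large $k$. Dominated convergence yields
\[
\mu(n,k)=\frac{\gamma_{m_1}\cdots\gamma_{m_k}}{64\pi K^{3/2}}
\Big(\int_0^\infty e^{-y}\sqrt y\,dy+o(1)\Big),
\]
and the integral equals $\sqrt\pi/2$.
\end{proof}

\begin{remark}
For $k=n/2$ we have $K=7n/24$, and we recover the asymptotic formula for the
double circle contained in \cite{akm}.

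Between the two regimes, the growth rate is $4$. Indeed, the coefficients of the
$p_r$ in \eqref{eq:Fq} add up to $C_m$, so
$C_{m_1}\cdots C_{m_k}\le\mu(n,k)\le C_{n-2}$. Since
$C_m\ge4^m/(2m+2)^2$, the inequality between the arithmetic and geometric means
gives
\[
4^{n-k}\Big(\frac{k}{2n}\Big)^{2k}\ \le\ \mu(n,k)\ \le\ 4^n .
\]
Thus $\mu(n,k)=4^{n-o(n)}$ whenever $k=o(n)$.
\end{remark}

\section{The double circle conjecture}\label{sec:conj}

The generalized double circle $\mathrm{ISC}(k,r)$ of \cite{akm} is the closed
chain of type $(r-1,\dots,r-1)$ with convex pockets. For fixed $r$ and
$k\to\infty$, its growth rate per point is $2\big((r+1)C_{r-1}\big)^{1/r}$,
which tends to $8$ as $r$ increases. By Theorem~\ref{thm:linear}, the smallest
rate possible for this type is $\gamma_{r-1}^{1/r}$. For $r=1,\dots,5$, its
values are approximately
\[
4,\qquad3.464,\qquad3.530,\qquad3.600,\qquad3.655,
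\]
and it tends to $4$. So fans come much closer to the double circle than convex
pockets do. Theorem~\ref{thm:dc} shows that they never reach it, whatever the
sizes of the pockets. It also shows that no construction by the convex and
concave sums of \cite{rw} can produce a counterexample to the conjecture.

The asymptotic bound extends to sets that can be cut into few closed chains.

\begin{proposition}\label{prop:pieces}
Let $P$ be any set of $n$ points in general position. Suppose that $P$ contains
$t$ closed chains with pairwise disjoint convex hulls, which together have $n'$
points. Then
\[
\tr(P)\ \ge\ 12^{n'/2}\,(ct/n')^{3t/2},
\]
where $c>0$ is an absolute constant. In particular, $\tr(P)\ge12^{n/2-o(n)}$ if
$t=o(n)$ and $n'=n-o(n)$.
\end{proposition}

\begin{proof}
Any triangulations of the $t$ closed chains extend to a triangulation of $P$.
Each of them is recovered as the set of edges between the points of its closed
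chain. So $\tr(P)$ is at least the product of the $t$ counts. By
Theorems~\ref{thm:dc} and~\ref{thm:linear}, a closed chain with $N$ points has
at least $12^{N/2}(c/N)^{3/2}$ triangulations, for a suitable $c>0$. It remains
to apply the inequality between the arithmetic and geometric means to the sizes
of the closed chains.
\end{proof}

Our argument does not cover arbitrary point sets. The recursion
\eqref{eq:shearer} needs an ordering in which consecutive points are adjacent in
every triangulation, also after further points have been deleted. A general set
has no such ordering. In fact, Theorem~\ref{thm:balanced} becomes false without
the assumption that $P$ is a closed chain. According to the table \cite{rote},
the minimum numbers of triangulations for sets with a triangular convex hull and
$n=6,7,8,9,10$ points are $4,11,32,96,305$. The first four agree with
$\mu(n,3)$, but $\mu(10,3)=308$. This value is still well above
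$\tr(\DC_{10})=250$. Whether Theorem~\ref{thm:dc} holds for all point sets in
general position, as conjectured in \cite{ahn}, remains open.

\end{document}
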